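# A short proof of the classification of threshold matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partida determined which shifted matroids are threshold, in terms of the blocks of the defining basis. We give a one-page proof from the definitions. In every threshold case, being a basis is a single lexicographic condition on four integers, and is therefore a linear inequality. In every other case, one exchange of eight elements turns two bases into two non-bases.

## 1. Introduction

For $k$-subsets $A=\{a_1<\dots<a_k\}$ and $T=\{t_1<\dots<t_k\}$ of $[n]=\{1,\dots,n\}$, write $A\preceq T$ if $a_i\le t_i$ for all $i$. The sets $A\preceq T$ are the bases of a matroid $\langle T\rangle$. A matroid isomorphic to $\langle T\rangle$ is *shifted*, with *defining basis* $T$. The *blocks* of $T$ are its maximal runs of consecutive integers, numbered from the left. Its *gaps* are the blocks of $[n]\setminus T$.

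A matroid of rank $k$ is *threshold* if its elements have real weights $w$ such that a $k$-set $A$ is a basis exactly when $w(A)=\sum_{a\in A}w(a)>0$. As in [P], the matroids being classified have positive rank.

**Theorem 1** (Partida [P, Theorem 3]). *Let $M$ be a shifted matroid, and let $T^\circ$ be the (possibly empty) defining basis of the matroid obtained by contracting all coloops of $M$.*

1. *If $T^\circ$ has four or more blocks, then $M$ is not threshold.*
2. *If $T^\circ$ has at most two blocks, then $M$ is threshold.*
3. *If $T^\circ$ has three blocks, then $M$ is threshold if and only if the second block or the second gap of $T^\circ$ has size one.*

### Previous work

Deza and Onn [DO] proved that a shifted matroid is threshold if it is paving, binary or of rank three. They asked whether every shifted matroid is threshold, and Theorem 1 answers that question.

The only proof of Theorem 1 that I know of is Partida's. It first removes coloops by a reduction lemma, and then treats six cases.

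- Four cases are threshold. The hardest uses a description of the circuits of a shifted matroid, and weights that are cubic polynomials in the block sizes, verified by expansion. The others use a second weight function, closure under adding loops, and closure under duality.
- Two cases are not threshold. Each has its own construction. Both rely on a criterion obtained from three lemmas on sorting and concatenating words.

Closely analogous conditions classify the weighted hierarchical simple games. See Beimel, Tassa and Weinreb [BTW], and the proof by trading transforms of Gvozdeva, Hameed and Slinko [GHS]. We do not use these results.

### What is new

The contribution is the proof in Section 2. It has one argument for each direction and quotes no lemma.

- **Threshold direction.** The new observation is that the inequalities defining a basis collapse to one lexicographic comparison. This covers all four cases at once, including loops and coloops, and the weights are read off from it. Circuits, duality, reduction lemmas and polynomial computations are not needed.
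- **Non-threshold direction.** One construction covers both cases. Its two non-bases are essentially Partida's. We write down the two matching bases explicitly, which removes the need for the lemmas on words.

Describing bases by prefix counts is standard; it is the lattice path viewpoint of [BMN]. Encoding a lexicographic order by powers of a large integer is also standard, as is refuting the existence of weights by a trade [TZ].

Section 3, which is not needed for Theorem 1, deduces the other three theorems in the introduction of [P]. It also gives a forbidden-minor form of Theorem 1 that is not stated there.

## 2. Proof of Theorem 1

Let $M=\langle T\rangle$ have rank $k$ and ground set $[n]$. Write the indicator vector $\mathbf 1_T$ as a word

$$
1^{c}\,(0^{g_1}1^{b_1})\cdots(0^{g_m}1^{b_m})\,0^{\ell},
\qquad c,\ell,m\ge0,\quad g_i,b_i\ge1. \tag{1}
$$

The coloops are $1,\dots,c$: every basis contains them, and any other element of $T$ can be replaced by $c+1$. Contracting them erases the prefix $1^c$. So we must show that $M$ is threshold if and only if

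$$
m\le2,\qquad\text{or}\qquad m=3\ \text{ and }\ \min(g_2,b_2)=1. \tag{$*$}
$$

Let $e_i=c+\sum_{j\le i}(g_j+b_j)$ be the position at which the $i$th bracket ends, so that $e_0=c$. For a $k$-set $A\subseteq[n]$, put

$$
h_A(j)=|A\cap[j]|-|T\cap[j]|\qquad(0\le j\le n).
$$

Since $a_i\le t_i$ says that $|A\cap[t_i]|\ge i$, we have

$$
A\text{ is a basis}\iff h_A(j)\ge0\text{ for all }j. \tag{2}
$$

### If $(*)$ holds, then $M$ is threshold

If $m\le2$, insert empty brackets $(0^01^0)$ in (1) so that there are three brackets and the second is empty, and renumber. In every case there are now three brackets, and $b_2\le1$ or $g_2\le1$.

Let $A$ be a $k$-set, and put $x_i=h_A(e_i)$ for $0\le i\le3$. The function $h_A$ starts and ends at $0$. It changes by $0$ or $+1$ at each letter $0$ of (1), and by $0$ or $-1$ at each letter $1$. Hence its minimum is one of $x_0,x_1,x_2,x_3$, and

$$
x_0\le0,\qquad x_3\le0,\qquad -b_2\le x_2-x_1\le g_2 .
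$$

Let $(r,s)=(1,2)$ if $b_2\le1$, and $(r,s)=(2,1)$ otherwise. Then $x_s\ge x_r-1$. Therefore, in the integer sequence

$$
(x_0,\ x_3,\ x_r,\ x_s),
$$

*no positive entry precedes a negative one*. By (2), $A$ is thus a non-basis exactly when this sequence has a negative first nonzero entry.

Put $N=k+1$. All entries have absolute value at most $N-1$, so the first nonzero entry, if there is one, determines the sign of

$$
f(A)=N^3x_0+N^2x_3+Nx_r+x_s .
$$

So $A$ is a basis if and only if $f(A)\ge0$. By the definition of $h_A$, we have $f(A)=v(A)-v(T)$, where

$$
v=N^3\,\mathbf 1_{[e_0]}+N^2\,\mathbf 1_{[e_3]}+N\,\mathbf 1_{[e_r]}+\mathbf 1_{[e_s]} .
$$

The weights $w(a)=v(a)-(v(T)-1)/k$ give $w(A)=f(A)+1$. This integer is positive exactly when $A$ is a basis.

### If $(*)$ fails, then $M$ is not threshold

Now $m\ge3$. Consider the three intervals

$$
(e_0,e_1],\qquad(e_1,e_{m-1}],\qquad(e_{m-1},e_m].
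$$

In the word (1), each begins with a $0$ and ends with a $1$. Since $(*)$ fails, the middle one contains at least two $0$s and at least two $1$s. So there are four disjoint pairs $p_i<q_i$, with $p_i\notin T$ and $q_i\in T$, such that pair 1 lies in the left interval, pairs 2 and 3 lie in the middle interval, and pair 4 lies in the right interval. (In the middle, pair the first position with a $1$ other than the last position, and pair the last position with a $0$ other than the first.) Define the $k$-sets

$$
\begin{aligned}
B&=(T\setminus\{q_1,q_2,q_3,q_4\})\cup\{p_1,p_2,p_3,p_4\},\\
D&=(T\setminus\{q_1,q_4\})\cup\{p_2,p_3\},\\
D'&=(T\setminus\{q_2,q_3\})\cup\{p_1,p_4\}.
\end{aligned}
$$

Since $p_i<q_i$ for each $i$, we have $h_B\ge0$, so $B$ is a basis. Since $h_D(e_1)=-1$ and $h_{D'}(e_{m-1})=-1$, neither $D$ nor $D'$ is a basis. But $\mathbf 1_T+\mathbf 1_B=\mathbf 1_D+\mathbf 1_{D'}$, so threshold weights would give

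$$
0<w(T)+w(B)=w(D)+w(D')\le0 .
$$

This contradiction completes the proof. $\qquad\blacksquare$

## 3. Consequences

A *trade* in a matroid consists of two bases $B,B'$ and two non-bases $D,D'$, all of the same size, with $\mathbf 1_B+\mathbf 1_{B'}=\mathbf 1_D+\mathbf 1_{D'}$. This equation says that $B\cup B'=D\cup D'$ and $B\cap B'=D\cap D'$.

We use a standard degree comparison. Let $d(i)$ be the number of bases containing $i$. For $i\ne j$, let $\mathcal S_{ij}$ be the family of sets $S$ that avoid $i$ and $j$ and for which $S\cup\{i\}$ is a basis. Then

$$
d(i)-d(j)=|\mathcal S_{ij}|-|\mathcal S_{ji}|. \tag{3}
$$

**Corollary 2** ([P, Theorem 4]). *A matroid is threshold if and only if it has no trade.*

*Proof.* As above, a trade rules out threshold weights. Section 2 shows that a shifted matroid is threshold or has a trade. It remains to show that a matroid $M$ with no trade is shifted.

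Label the elements so that $d(1)\ge\dots\ge d(n)$, and let $i<j$. If there is an $S\in\mathcal S_{ji}\setminus\mathcal S_{ij}$, then by (3) there is also an $S'\in\mathcal S_{ij}\setminus\mathcal S_{ji}$. The bases $S\cup\{j\}$, $S'\cup\{i\}$ and the non-bases $S\cup\{i\}$, $S'\cup\{j\}$ then form a trade. Hence $\mathcal S_{ji}\subseteq\mathcal S_{ij}$. In other words, replacing an element of a basis by a smaller element outside it gives a basis. Lowering elements one at a time from the left shows that if $B$ is a basis and $A\preceq B$, then $A$ is a basis.

Now build a basis $T$ greedily, scanning $n,n-1,\dots,1$, as in Gale [G]. For each $j$, the set $T\setminus[j]$ is a maximal independent subset of $[n]\setminus[j]$. So every basis $B$ satisfies $|B\setminus[j]|\le|T\setminus[j]|$ for all $j$, which means that $B\preceq T$. Thus $M=\langle T\rangle$. $\square$

**Corollary 3** ([P, Theorems 1 and 2]). *Up to isomorphism, there are $2^n-1$ shifted matroids of positive rank on $n\ge1$ elements, and*

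$$
\binom{n+1}2+\binom{n+1}4+\binom{n+1}6+\binom{n-1}6
$$

*threshold matroids. In particular, almost all shifted matroids are not threshold.*

*Proof.* Threshold matroids are shifted, by the preceding proof. We first check that distinct sets $T$ give non-isomorphic matroids.

In $\langle T\rangle$ we have $\mathcal S_{ji}\subseteq\mathcal S_{ij}$ for $i<j$. By (3), the degrees weakly decrease, and transposing two elements of equal degree is an automorphism. Suppose that $\pi:\langle T\rangle\to\langle T'\rangle$ is an isomorphism. The two degree sequences are both sorted, so they coincide. Hence $\pi$ is a product of such transpositions. Thus $\langle T'\rangle=\langle T\rangle$ and $T'=T$.

By counting compositions, there are $\binom{n+1}{2m+1}$ words (1) with $m$ brackets. Of those with $m=3$, exactly $\binom{n-1}7$ have $g_2,b_2\ge2$. So the number of nonempty sets $T$ satisfying $(*)$ is

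$$
\sum_{m=0}^{3}\binom{n+1}{2m+1}-\binom{n-1}7-1
=\sum_{i=1}^{6}\binom ni+\binom{n-1}6 .
$$

Pascal's rule gives the stated formula, which is $O(n^6)$. $\square$

**Corollary 4.** *A shifted matroid is threshold if and only if it has no minor isomorphic to either of the matroids $\langle\{2,4,6,8\}\rangle$ and $\langle\{2,5,6,8\}\rangle$ on $[8]$.*

*Proof.* Suppose that $\langle T\rangle$ is not threshold. Let $X$ consist of the eight elements $p_i,q_i$ from Section 2, and let $Q=T\cap X$. Contract $T\setminus Q$ and restrict to $X$. The bases of this minor are the $4$-sets $A\subseteq X$ with $A\cup(T\setminus Q)\preceq T$. By (2), these are the $4$-sets $A\subseteq X$ with $A\preceq Q$. The word of $Q$ within $X$ is $01\,0101\,01$ or $01\,0011\,01$, so the minor is one of the two listed.

Conversely, both listed matroids have a trade, by Section 2. Every minor of $M$ can be written as $M/I\setminus J$ with $I$ independent and $J$ coindependent [O, Section 3.3]. A subset $A$ of its ground set is then a basis exactly when $A\cup I$ is a basis of $M$. So adding $I$ to the four sets of a trade in the minor gives a trade in $M$. $\square$
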